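\documentclass[pra,aps,amsmath,amssymb,twocolumn]{revtex4-2}

\begin{document}

\title{Charge Selection and Minimal-Speed Stirring of Infilled Multiply-Charged Vortices in an Immiscible Mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the charge of the infilled vortex that a spiraling laser beam creates in an immiscible Bose-Einstein condensate mixture. Consider a beam of radius $a$, large compared with the healing length, that slowly enters a hard-walled trap of radius $R$. The charge is the integer nearest to $m_1\Omega aR/\hbar$, where $m_1$ is the atomic mass of the stirred component and $\Omega$ is the angular velocity of the beam as it leaves the wall. We use this law to construct a protocol that creates any prescribed charge at the lowest possible peak flow speed, which is up to $\pi^2/4$ times lower than with a beam of fixed width. We then show that an off-center infilled vortex has a resonant charge, at which its image drives large deformations of the core. For a recently simulated $^{87}$Rb--$^{41}$K mixture this charge is approximately $6.9$, which identifies a mechanism for the isolated instability reported at charge $7$.
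\end{abstract}

\maketitle

\section{Introduction}

Quantized vortices carry the rotation of a superfluid and are the elementary constituents of its turbulent flows. In atomic Bose-Einstein condensates (BECs) they can be produced by phase engineering \cite{Matthews1999} or by mechanical stirring \cite{Madison2000}, and movable optical potentials now allow them to be placed at chosen positions \cite{Samson2016,Gauthier2016,Neely2024}. Experiments that average over many runs need the charge of each vortex to be as well controlled as its position.

High charges can be made by spiraling a repulsive beam inwards from the edge of the condensate. Wilson \emph{et al.} \cite{Wilson2022} demonstrated this technique. They observed that the circulation is set when the fluid closes around the beam, and that the beam should enter nearly tangentially. In an immiscible mixture, the second component can fill the vortex core and prevent it from splitting \cite{Ruban2021,Patrick2023}. Doran and Wilson \cite{Doran2026} recently combined these ideas in simulations of a $^{87}$Rb--$^{41}$K mixture. They obtained infilled vortices with charges up to $q=8$ by scanning the stirring parameters, but gave no rule relating the charge to those parameters. They also found that an off-center vortex with $q=7$ breaks up while its neighbors in charge survive, and left the cause open.

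For a thin ring stirred by a weak link, a one-dimensional circuit model relates the winding number to the rotation rate \cite{Wright2013,Eckel2014}. Two-dimensional solutions are known for concentric and blocked rings \cite{Fetter1967,Dasgupta2009}. The spiral technique differs from these cases in that the ring is strongly eccentric, and forms only when the beam separates from the wall.

In this paper, we solve the selection problem for a large beam that enters slowly. The result, Eq.~\eqref{eq:law}, replaces the parameter scan by a closed formula and leads to a protocol that is optimal in flow speed. We obtain it by matching two problems, the flow around the beam and the opening of the narrow neck between the beam and the wall. Our statements about each problem are proved. The matching is an asymptotic expansion, for which we give the order of the neglected terms but no convergence proof. All simulation results that we quote are from Ref.~\cite{Doran2026}.

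Section~\ref{sec:eom} sets out the model. In Sec.~\ref{sec:nucleation} we derive the selection law and the optimal protocol. In Sec.~\ref{sec:dynamics} we find the resonant charge of the released vortex, and we conclude in Sec.~\ref{sec:conclusions}. Proofs and longer calculations are collected in the appendices.

\section{Equations of Motion}
\label{sec:eom}

We measure length, time and density in the natural units of the majority component, so that $\hbar=m_1=1$ and its healing length and speed of sound are unity. The coupled Gross-Pitaevskii equations (GPE) are \cite{Doran2026}
\begin{subequations}
\label{eq:gpe}
\begin{align}
i\partial_t\psi_1&=\left[-\tfrac12\nabla^2+V_1+|\psi_1|^2+\alpha|\psi_2|^2\right]\psi_1,\\
i\partial_t\psi_2&=\left[-\tfrac12\overline m\nabla^2+V_2+\alpha|\psi_1|^2+\beta|\psi_2|^2\right]\psi_2,
\end{align}
\end{subequations}
where $\overline m=m_1/m_2$ and immiscibility requires $\alpha>\sqrt\beta$. The potential $V_1$ consists of a circular wall of radius $R$ and a repulsive beam. The same beam attracts component 2.

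We take the beam to be flat-topped, with radius $a$ and an edge whose width is of order one. It is strong enough to exclude component 1, and to carry the $N_2$ infilling atoms with negligible overlap between the components. Its center has polar coordinates $(r_s,\theta_s)$, and we define
\begin{equation}
\Omega=\dot\theta_s,\qquad g=R-a-r_s,\qquad \ell=\frac{aR}{R-a}.
\end{equation}
Near the wall the fluid forms a channel of width $g+x^2/2\ell$, where $x$ is the distance along the wall from the narrowest point.

We consider trajectories along which $r_s$ and $\Omega$ change slowly, and then take $a\gg1$ at fixed $a/R$ and $\Omega aR$. Flow speeds are then of order $1/a$, and density variations in the bulk are of order $1/a^2$. Away from the edges and the neck, component 1 is therefore an incompressible fluid with velocity $\mathbf v=\nabla\mathrm{Arg}\,\psi_1$. It starts in its ground state, free of vortices.

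\section{Vortex Nucleation}
\label{sec:nucleation}

\subsection{Flow Around the Beam}
\label{sec:outer}

For $g>0$ the fluid fills an eccentric annulus. Let $2\pi q$ be its circulation around the beam, and let $\mathbf u=\mathbf v-\Omega\hat{\mathbf z}\times\mathbf r$ be its velocity in the frame that turns with the beam. Let $J$ be the counterclockwise flux of $\mathbf u$ through the narrowest section of the gap. We show in Appendix~\ref{app:outer} that, for incompressible flow with sharp edges,
\begin{equation}
q=\Omega\mathcal A+\frac{J}{\Delta},\qquad
\mathcal A=aR\,\frac{\sinh\Delta}{\Delta},
\label{eq:flux}
\end{equation}
where
\begin{equation}
\cosh\Delta=\frac{R^2+a^2-r_s^2}{2aR}.
\label{eq:Delta}
\end{equation}
This relation is exact at every beam position and for any radial velocity of the beam.

At $r_s=0$ it reduces to the concentric value $\mathcal A=(R^2-a^2)/[2\ln(R/a)]$ \cite{Fetter1967}. As the gap closes, $\Delta\simeq\sqrt{2g/\ell}\to0$ and $\mathcal A\to aR$. The effective area $\pi\mathcal A$ at contact is thus the geometric mean of the areas of the beam and the trap.

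\subsection{Vortex Winding Number}
\label{sec:law}

Equation~\eqref{eq:flux} permits any integer $q$, with a different $J$ for each. The choice is made while $g$ is of order one, when the hydrodynamic description fails near the point of contact. We therefore cut the channel at $x=\pm L$, with $L=\ell^{3/4}$, and retain the full GPE in the neck $|x|<L$. At the cuts the width of the channel is of order $\ell^{1/2}\gg1$, so the flow outside them is that of Sec.~\ref{sec:outer}.

This outer flow is the sum of a part with $J=0$ and a part proportional to $J$. By Eq.~\eqref{eq:flux}, the first part gives $\mathbf u$ a circulation $2\pi\Omega(\mathcal A-R^2)$ along the wall. Its speed in the channel is of order $\Omega$ times the width, so only $O(\Omega L^3/\ell)$ of this circulation lies between the cuts. Outside the cuts, the second part contributes a term of order $J\int_L^\infty2\ell\,dx/x^2=O(J\ell/L)$.

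The total circulation of $\mathbf u$ along the wall is $2\pi q-2\pi\Omega R^2$. The phase advance across the neck, $\Theta=\int\mathbf u\cdot d\mathbf l$, is therefore
\begin{equation}
\Theta=2\pi(q-\Omega\mathcal A)+O(J\ell/L)+O(\Omega L^3/\ell).
\end{equation}
For gaps of order one, $\mathcal A=aR[1+O(1/\ell)]$, where the correction includes the finite width of the edges. The neck carries a current $J=O(\ell^{-1/2})$ (Appendix~\ref{app:neck}). Hence
\begin{equation}
\Theta=2\pi(q-\Omega aR)+O(\ell^{-1/4}).
\label{eq:bias}
\end{equation}
While the neck is closed, $q$ and $\Theta$ are not separately defined, but Eq.~\eqref{eq:bias} still fixes $e^{i\Theta}$. The outer fluid thus imposes a phase difference on the neck, and the neck is too weak to change it.

Inside the neck, the Coriolis term can be removed by a gauge transformation, up to a phase $O(\Omega L^3/\ell)=O(\ell^{-3/4})$. What remains is a GPE in a slowly changing real potential, with boundary phases $e^{\pm i\Theta/2}$ at the two cuts. Suppose that $\Omega aR$ is not a half-integer, so that we may label this boundary condition by a value $|\Theta|<\pi$. In Appendix~\ref{app:neck} we prove three statements, for any shape of the wall and the beam:
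\begin{enumerate}
\item The neck has a unique ground state, which is a nondegenerate minimum of the energy.
\item This state has no zeros, and its phase advances by exactly $\Theta$, with no added multiple of $2\pi$.
\item If the neck is opened over a time $T$, the solution follows this state with an error $O(1/T)$.
\end{enumerate}

The closed neck is initially in its ground state, up to an exponentially small tunneling term. Its phase advance after opening is therefore less than $\pi$ in magnitude, and Eq.~\eqref{eq:bias} gives $|q-\Omega aR|<1/2$. Restoring dimensions, we arrive at the selection law
\begin{equation}
q=\mathrm{round}\left(\frac{m_1\Omega aR}{\hbar}\right),
\label{eq:law}
\end{equation}
where $\Omega$ is evaluated as the beam leaves the wall.

Once $g\gg1$, the speed in the gap is $|J|/g\simeq|q-\Omega\mathcal A|\sqrt{2/(g\ell)}\ll1$. The flow is then far below the threshold for vortex shedding \cite{Frisch1992}, and Kelvin's theorem conserves $q$. The charge is independent of the rest of the trajectory, of the interaction strengths, and of $N_2$.

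A scaling estimate shows how slow the entry must be. Near opening, the lowest transverse level of the channel lies at $-k(|\dot r_s|t+x^2/2\ell)$ relative to the chemical potential, for some constant $k$. The parabola defines a frequency $(k/\ell)^{1/2}$, and the sweep is slow if $k|\dot r_s|\ll k/\ell$. In terms of the angle $\gamma$ between the beam velocity and the wall, this reads
\begin{equation}
\ell|\dot r_s|=\Omega aR\tan\gamma\simeq q\tan\gamma\ll1 .
\label{eq:angle}
\end{equation}
The tangential entry found necessary in Ref.~\cite{Wilson2022} thus corresponds to $\gamma\ll1/q$.

\subsection{The Spiral Trajectory}

The spiral of Refs.~\cite{Wilson2022,Doran2026} is $r_s=R\sqrt{1-t/T_s}$ and $\theta_s=2\pi N_s(t/T_s)^2$. Along it, $\Omega=4\pi(N_s/T_s)(1-r_s^2/R^2)$, and the slow limit is $T_s\to\infty$ at fixed $N_s/T_s$. Setting $r_s=R-a$ gives
\begin{equation}
q=\mathrm{round}\left[4\pi\frac{N_s}{T_s}\,a^2\left(2-\frac aR\right)\right].
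\label{eq:spiral}
\end{equation}
The charge depends on $N_s$ and $T_s$ only through their ratio, and it grows almost quadratically with the beam radius.

The simulations of Ref.~\cite{Doran2026} use $R=100$, $N_2=1000$, $\beta=1.0999$ and a Gaussian beam $\exp(1-r^2/w^2)$. The edge of this beam is soft, and $\ell|\dot r_s|$ lies between $0.2$ and $0.35$, so we expect only approximate agreement. We replace the beam by a sharp disk whose radius is the larger of two lengths. One is $w$, where the beam potential equals the chemical potential. The other is the radius of the infilling droplet,
\begin{equation}
b=\left(\sqrt\beta N_2/\pi\right)^{1/2}\simeq18.3 .
\label{eq:b}
\end{equation}

At these sizes it also matters that the neck opens at a finite gap $g_*$. The wall and the beam form a triangular well of slope $2/w$. Its lowest level reaches the chemical potential at $g_*\simeq2.34(w/4)^{1/3}$, where $-2.34$ is the first zero of the Airy function. Table~\ref{tab:runs} compares both estimates with the three runs whose parameters are listed in the text of Ref.~\cite{Doran2026}. The leading-order formula is low by about one quantum. With the finite gap included, all three values lie within $0.6$ of the reported charge, and nothing has been fitted.

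\begin{table}
\caption{Predicted charge before rounding. Column I is Eq.~\eqref{eq:spiral}. Column II is $\Omega\mathcal A$ evaluated at $g=g_*$. The last column is the charge reported in Ref.~\cite{Doran2026}.}
\label{tab:runs}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$w$&$N_s$&$T_s$&$a$&$g_*$&I&II&Reported\\ \hline
16&3&6000&18.3&3.7&3.8&4.7&5\\
32&3&10000&32&4.7&6.5&7.5&8\\
32&4&14000&32&4.7&6.2&7.1&7
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Stirring at Minimal Flow Speed}
\label{sec:optimal}

The attainable charge is limited by vortex shedding, which depends on the flow speed relative to the beam. A charge $q$ held on a stationary beam of radius $a_f$ has a mean speed $q/a_f$ at the beam edge. No protocol that ends in this state can have a lower peak speed.

A beam of fixed radius exceeds this bound. As it leaves the wall, the relative speed at its innermost point is $F(a/R)\,\Omega R$, where (Appendix~\ref{app:speed})
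\begin{equation}
F(\kappa)=2-3\kappa+\sum_{n=1}^\infty\frac{2(1-\kappa)}{[1+2n(1-\kappa)]^2}.
\label{eq:F}
\end{equation}
Equation~\eqref{eq:law} requires $\Omega R\geq(q-\frac12)/a$. Every slow fixed-width protocol therefore reaches a speed of at least $F\,(q-\frac12)/a$. Representative values are $F(0)=\pi^2/4$, $F(0.16)\simeq2.03$ and $F(0.32)\simeq1.61$.

The excess is removed by the following sequence of slow steps, for any prescribed $q>0$:
\begin{enumerate}
\item Prepare the ground state with a beam of radius $a=R/2$ touching the wall.
\item Increase its angular velocity from zero to $2q/R^2$.
\item Move the beam to the center, keeping $\Omega=q/\mathcal A$.
\item Stop the rotation and shrink the beam to radius $a_f$.
\end{enumerate}

Step 2 makes $\Omega aR$ exactly equal to $q$, which is as far as possible from the half-integers at which the outcome changes. In step 3, Eq.~\eqref{eq:flux} gives $J=0$, so no current is forced through the gap. We prove in Appendix~\ref{app:speed} that during these two steps, in the limit of slow radial motion,
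\begin{equation}
|\mathbf u|\leq\left(\frac{4}{\ln3}-1\right)\frac qR<\frac{8q}{3R}
\label{eq:bound}
\end{equation}
throughout the fluid. In step 4 the flow is the axisymmetric vortex $q/r$.

For any $a_f\leq3R/8$, the peak speed of the whole sequence is therefore $q/a_f$, which equals the lower bound. At a given tolerated speed, the accessible charge is larger than for a fixed-width beam by the factor $F(a_f/R)$, up to rounding. These statements hold for small Mach number; close to the shedding threshold, compressibility will change the numerical factors.

\section{Multiply-Charged Vortices}
\label{sec:dynamics}

\subsection{Shape Modes}

After the beam is switched off, the circulation surrounds a droplet of component 2 with the radius $b$ given by Eq.~\eqref{eq:b}. For $b\gg1$ and $q\ll b$, the mixture behaves as two incompressible fluids with interface tension $\sigma$ and mass-density ratio $\varrho=1/(\overline m\sqrt\beta)$. Ruban \cite{Ruban2021} gave the mode frequencies of a centered vortex in this model. For the quadrupole mode they are
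\begin{equation}
\omega_\pm=\frac{\Omega_0}{1+\varrho}\left[2\pm\sqrt{2(1-\varrho)+\frac{6(1+\varrho)\sigma b}{q^2}}\,\right],
\label{eq:modes}
\end{equation}
where $\Omega_0=q/b^2$. The $^{87}$Rb--$^{41}$K mixture has $\overline m=2.1217$ and $\varrho\simeq0.45$, so these frequencies are real for every $q$. Thus the elongation seen at $q=7$ is not an instability of the free quadrupole mode.

\subsection{Resonance}

A vortex at distance $r_v$ from the trap center precesses at $\Omega_p\simeq q/(R^2-r_v^2)$ \cite{Richaud2021}. Its image lies at a distance $D=R^2/r_v-r_v$ and strains the core. A steady strain is known to deform a hollow vortex \cite{Llewellyn2012}. Here the axes of the strain rotate, so the quadrupole mode is driven at frequency $2\Omega_p$.

We write the interface as $r=b+\mathrm{Re}(Ze^{2i\varphi})$ and assume that $\nu=b^2/(R^2-r_v^2)$ and $b/D$ are small. The forced amplitude, derived in Appendix~\ref{app:quad}, is
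\begin{equation}
\frac{|Z|}{b}\simeq\frac{2b^2}{D^2}\,\frac{q^2}{|q_*^2-q^2|},\qquad
q_*^2=\frac{3\sigma b}{1-4\nu}.
\label{eq:resonance}
\end{equation}
At the resonant charge $q_*$, the slow mode satisfies $\omega_-=2\Omega_p$, and the linear response grows without bound.

For $\alpha=2.1242$, a variational estimate gives $\sigma\simeq0.71$. With $r_v=50$, as in Ref.~\cite{Doran2026}, we have $\nu\simeq0.045$ and $D=150$, and hence
\begin{equation}
q_*\simeq6.9 .
\end{equation}
The uncertainty in $\sigma$ and the neglect of compressibility could shift this value by several tenths. Equation~\eqref{eq:resonance} gives $|Z|/b\simeq0.1$ at $q=6$ and $q=8$, but a deformation of order one at $q=7$. The drive vanishes as $r_v\to0$. This agrees with the simulations, in which the $q=7$ vortex is stable at the origin but elongates strongly when displaced.

Near resonance, the free and forced responses beat, and the aspect ratio of the core oscillates at frequency $|\omega_--2\Omega_p|$. This frequency vanishes at $q_*$ and increases above it, consistent with the turnover reported near $q=7$. Doran and Wilson asked whether that turnover can be moved by changing the number of infilling atoms. Equations~\eqref{eq:b} and \eqref{eq:resonance} predict that it can, with $q_*\propto N_2^{1/4}$ for small $\nu$.

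The linear theory locates the resonance but does not describe the subsequent loss of vortices from the core. It also does not account for the different instability reported at $q=13$.

\section{Conclusions}
\label{sec:conclusions}

We have shown that the charge created by a large, slowly entering beam is the integer nearest to $m_1\Omega aR/\hbar$ at the moment the beam leaves the wall. The stirring parameters for a chosen charge can therefore be written down in advance. Entering with a wide beam and narrowing it afterwards creates that charge without exceeding the flow speed of the final state. The required control of the beam is available with digital micromirror devices \cite{Gauthier2016}.

We have also identified a resonance between the core of an infilled vortex and its image, which falls at the charge where simulations show an isolated instability. It can be avoided by changing $N_2$. Natural next steps are to compute the effective area for Gaussian beams, to follow the ramp-off of the beam, and to treat the nonlinear stage of the resonance.

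\appendix

\section{Flow in the Eccentric Annulus}
\label{app:outer}

Radial motion of the beam adds a single-valued velocity potential that is even about the line of centers. It contributes to neither $q$ nor $J$, so we may set $\dot r_s=0$. Then $\mathbf u$ is tangent to both boundaries and has vorticity $-2\Omega$. Writing $\mathbf u=(\partial_y\chi,-\partial_x\chi)$ gives $\nabla^2\chi=2\Omega$, with $\chi=0$ on the wall and $\chi=J$ on the beam.

Let $h$ be harmonic in the fluid, equal to $0$ on the wall, and equal to $1$ on and inside the beam. Green's identity for $h$ and $\chi$ gives
\begin{equation}
2\Omega\int_{\rm fluid}h=\oint_{\rm beam}\mathbf u\cdot d\mathbf l-J\int_{\rm fluid}|\nabla h|^2 .
\end{equation}
The line integral is $2\pi q-2\pi\Omega a^2$, and so
\begin{equation}
2\pi q=2\Omega\int_{\rm trap}h+J\int_{\rm fluid}|\nabla h|^2 .
\label{eq:green}
\end{equation}

We evaluate the integrals in bipolar coordinates, the classical tool for flow between two cylinders \cite{Hicks1879}. The circle $\tau=\mathrm{const}$ has radius $c/\sinh\tau$ and center $c\coth\tau$. The wall and the beam are $\tau_R$ and $\tau_a=\tau_R+\Delta$, where $R\sinh\tau_R=a\sinh\tau_a=c$. Their centers are separated by
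\begin{equation}
r_s=c(\coth\tau_R-\coth\tau_a)=\frac{aR\sinh\Delta}{c}.
\end{equation}
Squaring the equivalent form $r_s=R\cosh\tau_R-a\cosh\tau_a$ gives Eq.~\eqref{eq:Delta}.

In these coordinates $h=(\tau-\tau_R)/\Delta$, and conformal invariance gives $\int|\nabla h|^2=2\pi/\Delta$. Each region where $h$ exceeds a given value is a disk. Integrating their areas over that value gives
\begin{equation}
\frac1\pi\int_{\rm trap}h=\frac1\Delta\int_{\tau_R}^{\tau_a}\frac{c^2\,d\tau}{\sinh^2\tau}=\frac{c\,r_s}{\Delta}=\mathcal A .
\end{equation}
Substitution in Eq.~\eqref{eq:green} proves Eq.~\eqref{eq:flux}.

\section{Opening of the Neck}
\label{app:neck}

Let $\mathcal N$ be a smooth, bounded, connected region that contains the neck and extends into the wall and the beam. The wavefunction $f$ takes the values $Be^{\pm i\Theta/2}$ on the two cuts and vanishes on the rest of the boundary. Here $B\geq0$ is smooth and not identically zero. The energy is
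\begin{equation}
E_s[f]=\int_{\mathcal N}\left(\tfrac12|\nabla f|^2+W_s|f|^2+\tfrac12|f|^4\right),
\end{equation}
where $W_s$ is any bounded real potential, measured from the chemical potential. Both $W_s$ and $\Theta\in(-\pi,\pi)$ may depend smoothly on $s=t/T\in[0,1]$.

\emph{Ground state.} We use a positivity argument of the type developed for Ginzburg-Landau minimizers \cite{Sandier1994,Ignat2020}. The energy is coercive and weakly lower semicontinuous, so a minimizer $f_s$ exists. Let $p=\mathrm{Re}\,f_s$. On the boundary $p\geq0$, because $\cos(\Theta/2)>0$. Replacing $p$ by $|p|$ therefore changes neither the boundary values nor the energy, and we may take $p\geq0$.

The Euler-Lagrange equation is $Hf_s=0$, with the real operator $H=-\frac12\nabla^2+W_s+|f_s|^2$. Thus $Hp=0$, and the strong maximum principle gives $p>0$ inside $\mathcal N$. Since $f_s$ remains in the right half of the complex plane, it has no zeros and its phase advances by exactly $\Theta$.

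Let $\lambda$ be the lowest Dirichlet eigenvalue of $H$, with eigenfunction $e_0>0$. Green's identity and Hopf's lemma give
\begin{equation}
\lambda\int_{\mathcal N}e_0\,p=-\tfrac12\oint p\,\partial_ne_0>0,
\end{equation}
so $\lambda>0$. For any $z$ that vanishes on the boundary, direct expansion using $Hf_s=0$ gives
\begin{align}
G_s[z]&\equiv E_s[f_s+z]-E_s[f_s]\nonumber\\
&=\langle z,Hz\rangle+\tfrac12\int_{\mathcal N}\delta^2\ \geq\ c_0\|z\|_{H^1}^2 ,
\label{eq:coercive}
\end{align}
where $\delta=|f_s+z|^2-|f_s|^2$ and $c_0>0$. The minimizer is therefore unique and nondegenerate. By the implicit function theorem it depends smoothly on $s$, and $c_0$ can be chosen independent of $s$.

\emph{Slow evolution.} Write a solution of the time-dependent GPE as $f=f_s+z$. Then $i\partial_tz=\delta K/\delta z^*$, where
\begin{equation}
K=G_s[z]-\frac2T\,\mathrm{Re}\int_{\mathcal N} z^*\,i\partial_sf_s .
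\end{equation}
Because this is a Hamiltonian equation, $dK/dt=T^{-1}\partial_sK$, with the derivative taken at fixed $z$. Below, $C$ denotes constants independent of $T$.

Differentiating Eq.~\eqref{eq:coercive} and using the boundedness of $\partial_sf_s$ gives
\begin{equation}
|\partial_sG_s|\leq C\left(\|z\|_{L^2}^2+\|\delta\|_{L^2}^2\right)\leq CG_s .
\end{equation}
The second term of $K$ and its $s$ derivative are each at most $C\|z\|_{L^2}/T\leq\frac12G_s+C/T^2$. For a large enough constant $C_1$, the quantity $\tilde K=K+C_1/T^2$ therefore satisfies
\begin{equation}
\tilde K\geq\tfrac12\left(G_s+T^{-2}\right),\qquad
\frac{d\tilde K}{dt}\leq\frac CT\tilde K .
\end{equation}
If $\|z(0)\|_{H^1}=O(1/T)$, Gronwall's inequality gives $\|z(t)\|_{H^1}=O(1/T)$ for all $t\leq T$.

Finally, take a strip of lines that cross the opened neck, on which $|f_s|$ is bounded below. By Fubini's theorem and the one-dimensional Sobolev inequality, $z$ is uniformly small on most of these lines. Along them, the phase of $f$ also advances by $\Theta$.

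\emph{Current.} Write $f_s=\sqrt n\,e^{iS}$. The current $J=\int n\,\partial_xS\,dy$ is independent of $x$, and the Cauchy-Schwarz inequality gives
\begin{equation}
\Theta J=\int_{\mathcal N}n|\nabla S|^2\geq J^2\int_{-L}^{L}\frac{dx}{\int n\,dy}.
\end{equation}
For a gap of order one, $\int n\,dy$ is at most of order $1+x^2/\ell$. The last integral is then at least of order $\ell^{1/2}$, and $J=O(\ell^{-1/2})$.

\section{Flow Speeds}
\label{app:speed}

For $J=0$ we write $\chi=-\Omega\Phi$. Then $\nabla^2\Phi=-2$, with $\Phi=0$ on both circles, and $|\mathbf u|=\Omega|\nabla\Phi|$.

\emph{Speed at contact.} Place the origin of the complex coordinate $\zeta=X+iY$ at the point of contact, with $X$ pointing towards the trap center. The two circles are $|\zeta|^2=2RX$ and $|\zeta|^2=2aX$. Hence $\Phi=RX-\frac12|\zeta|^2-U$, where $U$ is harmonic, vanishes on the wall, and equals $(R-a)X$ on the beam.

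The inversion $1/\zeta=\xi+i\eta$ maps the fluid to the strip between $\xi_R=1/2R$ and $\xi_a=1/2a$. Since $X=\int_0^\infty e^{-k\xi}\cos k\eta\,dk$, we find
\begin{equation}
U=(R-a)\int_0^\infty e^{-k\xi_a}\frac{\sinh k(\xi-\xi_R)}{\sinh k(\xi_a-\xi_R)}\cos k\eta\,dk .
\end{equation}
On the axis, $\partial_X=-\xi^2\partial_\xi$. At the innermost point of the beam, $X=2a$, this gives
\begin{align}
\partial_X\Phi={}&R-2a\\
&+(R-a)\xi_a^2\int_0^\infty ke^{-k\xi_a}\coth k(\xi_a-\xi_R)\,dk .\nonumber
\end{align}
Expanding $\coth y=1+2\sum_{n\geq1}e^{-2ny}$ and integrating term by term yields $\partial_X\Phi=RF(a/R)$, with $F$ as in Eq.~\eqref{eq:F}. Radial motion of the beam adds no relative velocity at this point, by symmetry.

\emph{Speed bound.} The components of $\nabla\Phi$ are harmonic, so $|\nabla\Phi|$ is largest on the boundary. The maximum principle gives $0\leq\Phi\leq(R^2-r^2)/2$, with equality on the wall. Hence $|\nabla\Phi|\leq R$ there.

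For $a=R/2$, the fluid lies within the annulus $a<r'<3a$, where $r'$ is measured from the beam center. Comparison with the solution on that annulus gives
\begin{equation}
0\leq\Phi\leq\frac{4a^2}{\ln3}\ln\frac{r'}{a}-\frac{r'^2-a^2}{2},
\end{equation}
with equality on the beam. Hence $|\nabla\Phi|\leq(4/\ln3-1)R/2$ on the beam, which is the larger of the two bounds. Since $\mathcal A\geq aR$, the protocol has $\Omega\leq2q/R^2$, and Eq.~\eqref{eq:bound} follows.

\section{Quadrupole Response}
\label{app:quad}

We use polar coordinates $(r,\varphi)$ that translate with the core. The image, of charge $-q$, is at $De^{i\Omega_pt}$. In the expansion of its velocity potential about the core, the linear term drives the precession. The quadratic term is $\mathrm{Re}(Qr^2e^{2i\varphi})$, with
\begin{equation}
Q=-\frac{iq}{2D^2}e^{-2i\Omega_pt}.
\end{equation}
Higher multipoles are smaller by further powers of $b/D$.

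The perturbed potentials are $\mathrm{Re}[(Qr^2+Pr^{-2})e^{2i\varphi}]$ outside the core and $\mathrm{Re}(P'r^2e^{2i\varphi})$ inside it. With $\mathcal D=\partial_t+2i\Omega_0$, the kinematic conditions at the interface are
\begin{equation}
\mathcal DZ=2Qb-2P/b^3,\qquad \dot Z=2P'b .
\end{equation}
Bernoulli's equation then gives the pressure perturbations on the displaced interface,
\begin{align}
p_1&=-2b^2\mathcal DQ+\tfrac12b\,\mathcal D^2Z+\Omega_0^2bZ,\\
p_2&=-\tfrac12\varrho b\ddot Z .
\end{align}
The Laplace condition $p_2-p_1=3\sigma Z/b^2$ becomes
\begin{equation}
\mathcal D^2Z+\varrho\ddot Z+\left(2\Omega_0^2+\frac{6\sigma}{b^3}\right)Z=4b\,\mathcal DQ .
\end{equation}

The free solutions have the frequencies in Eq.~\eqref{eq:modes}. Using $\Omega_p=\nu\Omega_0$, the forced solution is
\begin{equation}
\frac Zb=\frac{4(b/D)^2(1-\nu)\,e^{-2i\Omega_pt}}{6\sigma b/q^2-2+8\nu-4(1+\varrho)\nu^2}.
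\end{equation}
The mass of the core changes $\Omega_p$ by a relative amount $O(\nu)$, and reflection of the mode from the wall is $O(\nu^2)$. Both affect the denominator only at order $\nu^2$. Keeping the denominator to first order in $\nu$, and the prefactor to leading order, gives Eq.~\eqref{eq:resonance}.

To estimate the tension, set $\psi_1=f_1$ and $\psi_2=\beta^{-1/4}f_2$. Then $\sigma$ is the minimum over planar interfaces of \cite{VanSchaeybroeck2008}
\begin{align}
\int\Big[&\tfrac12f_1'^2+\frac{\overline m}{2\sqrt\beta}f_2'^2+\tfrac12\left(f_1^2+f_2^2-1\right)^2\nonumber\\
&+\Big(\frac{\alpha}{\sqrt\beta}-1\Big)f_1^2f_2^2\Big]dx .
\end{align}
The trial functions $f_{1,2}=(1\pm\tanh kx)/2$ give the value $(1+\overline m/\sqrt\beta)k/6+(1+\alpha/\sqrt\beta)/(12k)$. Minimizing over $k$ yields
\begin{equation}
\sigma\leq\left[\frac1{18}\Big(1+\frac{\overline m}{\sqrt\beta}\Big)\Big(1+\frac{\alpha}{\sqrt\beta}\Big)\right]^{1/2}\simeq0.71 ,
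\end{equation}
which we use as the estimate in the main text.

\end{document}
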